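\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\title[Optimal rates and singular initial data]{Optimal Rates and Singular Initial Data for Wasserstein Gradient Flows of Spectrally Nonnegative Interaction Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

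\begin{document}

\begin{abstract}
Consider the Wasserstein gradient flow of an interaction energy on a closed $d$-dimensional manifold, for a kernel with nonnegative coefficients in a Laplace eigenbasis. Lin and Rigollet proved that the energy gap is $o(t^{-1})$ for initial densities in $L^p$, $p>1$. We improve both the rate and the class of initial data.

For every kernel with positive coefficients and every density of finite entropy, the gap is integrable against an unbounded weight, which is explicit under a monotonicity condition. For the kernel of $(-\Delta)^{-s}$, $s>d/2+1$, the resulting rate is
\[
o\bigl(t^{-\frac{2s+d}{2s+d-2}}\bigr),
\]
and it is optimal for finite-entropy data on every manifold. For heat, regularized Riesz and transformer kernels, we determine the optimal logarithmic gain over $t^{-1}$. All lower bounds concern the nonlinear flow.

We also prove that, for smooth kernels, the energy converges to its minimum from every initial measure that gives no mass to sets of Hausdorff dimension at most $d-1$. This threshold is sharp. On the circle, for any $C^2$ kernel with positive coefficients, the flow converges to the uniform measure if and only if the initial measure has no atom.
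\end{abstract}

\maketitle

\section{Introduction}

A classical way to spread mass evenly over a manifold is to let it descend a repulsive interaction energy. Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$, scaled so that its volume measure $\sigma=\de x$ belongs to the set $\cP(M)$ of Borel probability measures. The energy
\[
\mathsf E[\mu]\coloneqq\frac12\iint_{M\times M}K(x,y)\,\de\mu(x)\,\de\mu(y)
\]
has the Wasserstein gradient flow
\begin{equation}\label{e:flow}
\partial_t\mu_t=\dive\Bigl(\mu_t\nabla\int_MK(\cdot,y)\,\de\mu_t(y)\Bigr),\qquad\mu_0\in\cP(M).
\end{equation}
Our standing hypothesis is that of Lin and Rigollet \cite{LR}.

\begin{assumption}\label{a:kernel}
The kernel $K\in C^2(M\times M)$ has the $L^2$ expansion $K(x,y)=\sum_{n\ge0}a_n\phi_n(x)\phi_n(y)$, with $a_n\ge0$ for $n\ge1$. Here $\{\phi_n\}$ is a real orthonormal eigenbasis of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$.
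\end{assumption}

Under this assumption $\sigma$ minimizes $\mathsf E$. We denote the energy gap by $\cE[\mu]\coloneqq\mathsf E[\mu]-\mathsf E[\sigma]$ and write $\cE(t)\coloneqq\cE[\mu_t]$. The gap is half the squared maximum mean discrepancy (MMD) between $\mu$ and $\sigma$.

Since \eqref{e:flow} has no diffusion and $\mathsf E$ need not be geodesically convex, convergence is not automatic. For general targets, \cite{AKSG} obtains the rate $O(t^{-1})$ conditionally on a bound along the trajectory. For inverse fractional Laplacians of order $s>1$ on the torus, \cite[Theorem~1.4]{CCCF} gives polynomial rates for positive $H^\gamma$ densities, $\gamma>d/2$, with small initial energy. Energy kernels on $\bR^d$ are studied in \cite{RSW}. The closest result, and our starting point, is \cite[Theorems~1.2 and~1.3]{LR}. There it is shown that the entropy $\Ent(u)\coloneqq\int u\log u\,\de x$ of a solution $\mu_t=u_t\,\de x$ with $u_0\in L^p$, $p>1$, satisfies
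\begin{equation}\label{e:LR}
\frac{\de}{\de t}\Ent(u_t)\le-2\lambda_1\cE(t),\qquad\text{whence}\qquad\int_0^\infty\lambda_1\,\cE(t)\,\de t\le\frac12\Ent(u_0)
\end{equation}
and $\cE(t)=o(t^{-1})$. The examples in \cite{LR} that approach the rate $t^{-1}$ either solve the linearized equation or change the kernel with the desired exponent. Two questions therefore remain. What is the worst-case rate of the nonlinear flow for a given kernel? From which initial measures does the flow converge?

\subsection{Main results}

We prove three kinds of results.
\begin{enumerate}
\item Theorem~\ref{thm:rate} replaces $\lambda_1$ in the integral bound \eqref{e:LR} by an eigenvalue $\lambda_{N(t)}$ that tends to infinity. The initial density only needs to have finite entropy.
\item Theorems~\ref{thm:sobolev} and~\ref{thm:rapid} show that the resulting rate is optimal for polynomially decaying and for rapidly decaying coefficients. This includes the three explicit families of kernels in \cite{LR}.
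\item Theorem~\ref{thm:singular} extends convergence to singular initial measures, down to the critical dimension $d-1$.
\end{enumerate}
Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $M$ and $K$, and $\asymp$ means comparability up to such constants. We often use Weyl's law $\lambda_n\asymp n^{2/d}$.

\subsubsection{A weighted entropy estimate}

Set $\kappa_n\coloneqq\lambda_na_n$. We call $K$ \emph{strictly positive} if $a_n>0$ for all $n\ge1$. We call it \emph{regular} if, in addition, there is $A\ge1$ such that
\begin{equation}\label{e:regular}
m\kappa_m\le A\,n\kappa_n\qquad\text{for all }m\ge n\ge1.
\end{equation}
Assumption~\ref{a:kernel} already forces $\sum_n\kappa_n<\infty$, so \eqref{e:regular} is essentially a monotonicity condition. For a regular kernel, define
\begin{equation}\label{e:Lambda}
N(t)\coloneqq\min\{n\ge1:\ n/\kappa_n\ge t\},\qquad\Lambda(t)\coloneqq\lambda_{N(t)}.
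\end{equation}

\begin{theorem}[Improved global rate]\label{thm:rate}
Let $K$ be regular, and let $\mu_0=u_0\,\de x\in\cP(M)$ satisfy $H\coloneqq\Ent(u_0)<\infty$. Then
\begin{equation}\label{e:weighted}
\int_0^\infty\Lambda\Bigl(\frac t{1+H}\Bigr)\,\cE(t)\,\de t\le CH,
\qquad\text{and}\qquad
\cE(t)=o\Bigl(\frac1{t\Lambda(t)}\Bigr).
\end{equation}
If $H\le1$, then $\cE(t)\le CH/(t\Lambda(t))$ for all $t>0$.

For an arbitrary strictly positive kernel, the integral bound in \eqref{e:weighted} holds with $\Lambda$ replaced by a nondecreasing unbounded function depending only on $M$ and $K$.
\end{theorem}

No smallness or positive lower bound is imposed on $u_0$. In Section~\ref{s:examples} we compute $\Lambda$ and obtain the following rates.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
Kernel & Manifold & $\cE(t)$\\
\hline
$a_n\asymp\lambda_n^{-s}$, $s>d/2+1$ & any & $o\bigl(t^{-(2s+d)/(2s+d-2)}\bigr)$\\
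regularized Riesz & $\bS^d$ & $o\bigl(t^{-1}(\log t)^{-2}\bigr)$\\
transformer, $e^{\xi\,x\cdot y}$ with $\xi>0$ & $\bS^d$ & $o\bigl(t^{-1}(\log t)^{-2}(\log\log t)^2\bigr)$\\
heat kernel & any & $o\bigl(t^{-1}(\log t)^{-1}\bigr)$\\
\hline
\end{tabular}
\end{center}

The proof uses the dissipations of entropy and energy together. For $\mu\in\cP(M)$, put $b_k\coloneqq\int\phi_k\,\de\mu$ and
\[
V\coloneqq\int K(\cdot,y)\,\de\mu(y)-a_0=\sum_{k\ge1}a_kb_k\phi_k,\qquad
\cD[\mu]\coloneqq-\int\Delta V\,\de\mu,\qquad
\cI[\mu]\coloneqq\int|\nabla V|^2\,\de\mu.
\]

\begin{theorem}[Two-dissipation inequality]\label{thm:static}
Let $K$ be strictly positive. There are $C_*\ge1$ and numbers $\eps_n\in(0,a_n]$ such that, for every $n\ge1$ and every $\mu\in\cP(M)$,
\begin{equation}\label{e:static}
\cE[\mu]\le\eps_n\quad\Longrightarrow\quad\lambda_n\,\cE[\mu]\le C_*\bigl(\cD[\mu]+\eps_n^{-1}\cI[\mu]\bigr).
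\end{equation}
If $K$ is regular, one can take $\eps_n=c_1a_{Ln}/n$ for a constant $c_1>0$ and an integer $L=L(M)$.
\end{theorem}

The entropy dissipation $\cD$ controls the modes above $n$. Once the energy is below $\eps_n$, the measure $\mu$ is equidistributed at scale $n^{-1/d}$, whatever vacuum it has at smaller scales. The energy dissipation $\cI$ then controls the modes below $n$, up to an error bounded by $\cD$. This step is a Marcinkiewicz--Zygmund inequality, of the kind developed on manifolds in \cite{FM,GG}.

\subsubsection{Sharpness for the nonlinear flow}

\begin{theorem}[Sobolev kernels]\label{thm:sobolev}
Suppose that $a_n\asymp\lambda_n^{-s}$ with $s>d/2+1$, and let $\beta\coloneqq\frac{2s+d}{2s+d-2}$. Then, for all large $t$,
\[
\sup_{\Ent(u_0)\le1}\cE(t)\asymp t^{-\beta}.
\]
Moreover, for every function $\omega(t)\to\infty$, there is a density $u_0\ge1/2$ with $\Ent(u_0)\le1$ such that
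\[
\limsup_{t\to\infty}\omega(t)\,t^\beta\,\cE(t)=\infty.
\]
\end{theorem}

The exponent $\beta$ is a nonlinear effect. The linearized flow damps the $n$-th mode at rate $\kappa_n$, which for $L^2$ data gives the larger exponent $s/(s-1)$. The slow solutions instead contain a cluster of mass about $1/n$ and diameter $e^{-cn}$. Such a cluster has bounded entropy and carries energy at least of order $a_n/n$, and it needs a time of order $n/\kappa_n$ to dissolve. This explains \eqref{e:Lambda}.

We say that a regular kernel is \emph{rapidly decaying} if there is an integer $R$ such that $\kappa_{Rn}\le\kappa_n/n$ for all large $n$. The last three kernels in the table have this property.

\begin{theorem}[Rapidly decaying kernels]\label{thm:rapid}
Let $K$ be rapidly decaying. There are times $t_m\to\infty$ and nonconstant continuous densities $\frac12\le u_0^{(m)}\le\frac32$ whose solutions satisfy
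\[
\cE\bigl[\mu^{(m)}_{t_m}\bigr]\ge\frac{c\,\Ent(u_0^{(m)})}{t_m\Lambda(t_m)}.
\]
The factor $\Ent(u_0^{(m)})$ can be replaced by $1$ if $M$ is a flat torus with its trigonometric eigenbasis, or if $M$ is a round sphere and $K$ is zonal.
\end{theorem}

Thus, on spheres and tori, the logarithmic gains in the table are optimal as uniform bounds even among densities between $1/2$ and $3/2$.

\subsubsection{Singular initial measures}

\begin{theorem}[Convergence without finite entropy]\label{thm:singular}
Let $K$ satisfy Assumption~\ref{a:kernel} and let $\mu_0\in\cP(M)$. Then $\cE(t)\to0$ in each of the following cases.
\begin{enumerate}
\item $K\in C^\infty(M\times M)$, and $\mu_0$ vanishes on Borel sets of Hausdorff dimension at most $d-1$.
\item $\mu_0$ vanishes on Borel sets of Hausdorff dimension less than $d$. This includes every density in $L^1(M)$.
\item $d=1$, and $\mu_0$ has no atom.
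\end{enumerate}
If $K$ is also strictly positive, then $\mathrm W_2(\mu_t,\sigma)\to0$.
\end{theorem}

Atoms persist under \eqref{e:flow}, so for strictly positive kernels the condition in (3) is also necessary. The dimension in (1) cannot be lowered. Indeed, for a strictly positive zonal kernel on $\bS^d$, the uniform measure on an equator is stationary by symmetry and has a positive gap, yet it vanishes on sets of dimension less than $d-1$.

To prove (1), we show that a positive limiting gap forces a positive mass of trajectories to have finite action and exponentially growing Jacobian. Such trajectories start from a set of dimension at most $d-1$. Since the potential is not known to converge, we do not use a stable manifold theorem. We use instead Yomdin's reparametrization method \cite{Y87,Gromov} and a form of his quantitative Sard theorem \cite{Y83}.

Three points are not settled here. First, the lower bound in Theorem~\ref{thm:sobolev} concerns finite-entropy data. For densities between $1/2$ and $3/2$ on tori and spheres, our arguments only place the best uniform exponent for $(-\Delta)^{-s}$ in $[\beta,s/(s-1)]$. Second, we prove no matching lower bound for regular kernels outside the two classes above. Third, we do not know whether (1) holds for kernels of finite smoothness when $d\ge2$.

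\subsection{Examples of regular kernels}\label{s:examples}

\subsubsection{Inverse fractional Laplacian and heat kernels}
If $a_n\asymp\lambda_n^{-s}$ with $s>d/2+1$, then $n\kappa_n\asymp n^{1-(2s-2)/d}$ is comparable to a negative power of $n$, so $K$ is regular. Since $n/\kappa_n\asymp n^{(2s+d-2)/d}$, we get $\Lambda(t)\asymp(1+t)^{2/(2s+d-2)}$. If $a_n=e^{-\tau\lambda_n}$ with $\tau>0$, then $n\kappa_n\asymp\lambda_n^{1+d/2}e^{-\tau\lambda_n}$. This kernel is regular and rapidly decaying, and $\Lambda(t)\asymp\log t$ for large $t$.

\subsubsection{Zonal kernels on the sphere}
Here $a_n=\alpha_\ell$, where $\ell\asymp n^{1/d}$ is the degree of $\phi_n$. Rescaling the sphere to unit volume only changes constants. If $\alpha_\ell>0$ and $\limsup\alpha_{\ell+1}/\alpha_\ell<1$, then $K$ is regular and rapidly decaying. For the transformer kernel $e^{\xi\,x\cdot y}$, the Bessel formula recalled in \cite[Section~1.2.1]{LR} reads
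\[
\alpha_\ell=C_d\sum_{j\ge0}\frac{(\xi/2)^{\ell+2j}}{j!\,\Gamma(\ell+j+\frac{d+1}2)}.
\]
Thus $\alpha_{\ell+1}/\alpha_\ell\to0$ and $\log(1/\alpha_\ell)\sim\ell\log\ell$, which gives $\Lambda(t)\asymp(\log t/\log\log t)^2$ for large $t$.

For $\nu,\eps>0$ and $q=2+\eps^2$, the regularized Riesz kernel $(\eps^2+|x-y|^2)^{-\nu}$ equals $\Gamma(\nu)^{-1}\int_0^\infty r^{\nu-1}e^{-qr}e^{2r\,x\cdot y}\,\de r$. Its coefficients are therefore
\[
\alpha_\ell=\frac{C_d}{\Gamma(\nu)}\sum_{j\ge0}\frac{\Gamma(\nu+\ell+2j)\,q^{-\nu-\ell-2j}}{j!\,\Gamma(\ell+j+\frac{d+1}2)}.
\]
Termwise comparison gives $\alpha_{\ell+1}\le(2/q)\alpha_\ell$ for $\ell\ge\nu$, and the term $j=0$ gives $\alpha_\ell\ge e^{-C\ell}$. Hence $\Lambda(t)\asymp(\log t)^2$ for large $t$.

\section{Combining the two dissipations: proof of Theorem~\ref{thm:rate} and Theorem~\ref{thm:static}}

After recording the basic identities, we derive Theorem~\ref{thm:rate} from Theorem~\ref{thm:static}. The latter is proved at the end of the section.

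\subsection{Preliminaries}
The continuous kernels $K-a_0$ and $-\Delta_xK$ have the nonnegative coefficients $a_k$ and $\kappa_k$, $k\ge1$. By Mercer's theorem their expansions converge uniformly. Hence $\sum_k\kappa_k<\infty$, and every $\mu\in\cP(M)$ satisfies
\begin{equation}\label{e:spectral}
\cE[\mu]=\frac12\sum_{k\ge1}a_kb_k^2,\qquad\cD[\mu]=\sum_{k\ge1}\kappa_kb_k^2\ge2\lambda_1\cE[\mu].
\end{equation}
Since $K\in C^2$, there is $L_K>0$ with $\|\nabla^2V\|_\infty\le L_K$ for all $\mu$. By the standard theory of characteristics, \eqref{e:flow} has a unique solution $\mu_t=(X_t)_\#\mu_0$, where the $C^1$ diffeomorphisms $X_t$ solve $\dot X_t=-\nabla V_t(X_t)$ with $X_0=\mathrm{id}$. Along it,
\begin{equation}\label{e:energy}
\cE'(t)=-\cI[\mu_t].
\end{equation}
The Jacobian $J_T$ of $X_T$ satisfies $\int J_T\,\de x=1$ and $\log J_T=-\int_0^T\Delta V_t(X_t)\,\de t$. Thus, for any $\mu_0\in\cP(M)$,
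\begin{equation}\label{e:jacobian}
\int\log J_T\,\de\mu_0=\int_0^T\cD[\mu_t]\,\de t.
\end{equation}
This is the entropy identity of \cite{LR}, in a form that needs no density. If $\mu_0=u_0\,\de x$ has finite entropy, Jensen's inequality gives $\int u_0\log(J_T/u_0)\,\de x\le0$. Therefore
\begin{equation}\label{e:budget}
\int_0^\infty\cD[\mu_t]\,\de t\le\Ent(u_0).
\end{equation}

For a regular kernel and $n\le m$, condition \eqref{e:regular} gives
\begin{equation}\label{e:monotone}
a_m\le Aa_n,\qquad\kappa_m\le A\kappa_n,\qquad\frac n{\kappa_n}\le A\Bigl(\frac nm\Bigr)^2\frac m{\kappa_m}.
\end{equation}
The last inequality implies $N(\theta t)\le\lceil\sqrt{A\theta}\,\rceil N(t)$ for $\theta\ge1$, and hence
\begin{equation}\label{e:doubling}
\Lambda(\theta t)\le C\theta^{1/d}\Lambda(t).
\end{equation}

\subsection{The weighted estimate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $K$ be strictly positive. Define
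\[
\tau_0=0,\qquad\tau_j=\tau_{j-1}+\frac{2C_*}{\lambda_{2^{j-1}}\,\eps_{2^j}},\qquad S_j=(1+H)\tau_j.
\]
Then $\tau_j\to\infty$, because $\lambda_{2^{j-1}}\eps_{2^j}\le\kappa_{2^j}\to0$. Put $x_{-1}=0$ and, for $j\ge0$,
\[
x_j=\lambda_{2^j}\int_{S_j}^{S_{j+1}}\cE(t)\,\de t,\qquad y_j=\int_{S_j}^{S_{j+1}}\cD[\mu_t]\,\de t.
\]
By \eqref{e:budget}, $\sum_jy_j\le H$. We prove by induction that
\begin{equation}\label{e:recursion}
x_j\le\tfrac12x_{j-1}+C_*y_j.
\end{equation}
For $j=0$ this follows from \eqref{e:spectral}. If it holds up to $j-1$, then $x_{j-1}\le C_*\sum_{i<j}y_i\le C_*H$. Since $\cE$ is nonincreasing,
\[
\cE(S_j)\le\frac{x_{j-1}}{\lambda_{2^{j-1}}(S_j-S_{j-1})}=\frac{x_{j-1}\,\eps_{2^j}}{2C_*(1+H)}\le\eps_{2^j}.
\]
We may therefore apply \eqref{e:static} with $n=2^j$ throughout $[S_j,S_{j+1}]$. Integrating and using \eqref{e:energy}, we obtain
\[
x_j\le C_*y_j+C_*\,\cE(S_j)/\eps_{2^j}\le C_*y_j+\tfrac12x_{j-1},
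\]
which is \eqref{e:recursion}. Summation gives $\sum_jx_j\le2C_*H$. This is the integral bound for the weight $w$ that equals $\lambda_{2^j}$ on $[\tau_j,\tau_{j+1})$.

Now let $K$ be regular, so that $\eps_n=c_1a_{Ln}/n$. With $m=L2^{j+1}$, \eqref{e:monotone} gives
\[
\tau_{j+1}\le C\sum_{i=1}^{j+1}\frac{L2^i}{\kappa_{L2^i}}\le C\frac m{\kappa_m}.
\]
For $t\in[\tau_j,\tau_{j+1})$, it follows from \eqref{e:doubling} that $\Lambda(t)\le C\Lambda(m/\kappa_m)\le C\lambda_m\le Cw(t)$. This proves the integral bound in \eqref{e:weighted}. Finally,
\[
\frac t2\,\Lambda\Bigl(\frac t{2(1+H)}\Bigr)\cE(t)\le\int_{t/2}^t\Lambda\Bigl(\frac r{1+H}\Bigr)\cE(r)\,\de r.
\]
The right-hand side is at most $CH$ and tends to zero. Together with \eqref{e:doubling}, this gives both pointwise assertions.
\end{proof}

\subsection{The two-dissipation inequality}

Let $\Pi_n\coloneqq\operatorname{span}\{\phi_1,\dots,\phi_n\}$. Elliptic regularity, the Gagliardo--Nirenberg inequality $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^d}$ and Weyl's law give the usual Bernstein inequalities: for $g\in\Pi_n$ and $j\ge0$,
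\begin{equation}\label{e:bernstein}
\begin{gathered}
\|g\|_\infty\le Cn^{1/2}\|g\|_2,\\
\|\nabla^{j+1}g\|_2+n^{-1/2}\|\nabla^{j+1}g\|_\infty\le C_j\lambda_n^{j/2}\|\nabla g\|_2.
\end{gathered}
\end{equation}
The next lemma does not involve $K$. It is proved in Appendix~\ref{s:sampling}.

\begin{lemma}[Sampling inequality]\label{lem:sampling}
There are an integer $L\ge1$ and constants $c_0\in(0,1]$ and $C_0\ge1$, depending only on $M$, with the following property. If $n\ge1$ and $\mu\in\cP(M)$ satisfies $\sum_{k=1}^{Ln}b_k^2\le c_0/n$, then
\begin{align}
\mu\bigl(B(x,n^{-1/d})\bigr)&\le C_0/n&&\text{for }x\in M,\label{e:ball}\\
\tfrac12\|\nabla g\|_2^2\le\int|\nabla g|^2\,\de\mu&\le\tfrac32\|\nabla g\|_2^2&&\text{for }g\in\Pi_n,\label{e:MZ}\\
\int|\nabla g|^2\,\de\mu&\le C_0\frac mn\|\nabla g\|_2^2&&\text{for }g\in\Pi_m,\ m\ge n.\label{e:carleson}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
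Write $V_{\le n}=\sum_{1\le k\le n}a_kb_k\phi_k$ and $W_m=V_{\le2m}-V_{\le m}$. We always have $\lambda_n\sum_{k>n}a_kb_k^2\le\cD$, so only the modes $1\le k\le n$ need to be estimated.

Suppose first that $K$ is regular. Take $c_1=c_0/(2A)$, so that $\eps_n=c_1a_{Ln}/n\le a_n$. If $\cE[\mu]\le\eps_n$, then
\begin{equation}\label{e:applies}
\sum_{k=1}^{Ln}b_k^2\le\frac{2A\,\cE[\mu]}{a_{Ln}}\le\frac{c_0}n,
\end{equation}
and Lemma~\ref{lem:sampling} applies. By \eqref{e:monotone},
\begin{equation}\label{e:block}
\|\nabla W_m\|_2^2=\sum_{m<k\le2m}a_k\kappa_kb_k^2\le Aa_m\cD.
\end{equation}
For $m=2^jn$, \eqref{e:carleson} and \eqref{e:regular} now give
\[
\int|\nabla W_m|^2\,\de\mu\le C\frac mna_m\cD\le C\frac{\lambda_n}{\lambda_m}a_n\cD\le C2^{-2j/d}a_n\cD.
\]
By \eqref{e:bernstein}, $n^{-1}\|\nabla W_m\|_\infty^2$ obeys the same bound, so $\sum_{j\ge0}\nabla W_{2^jn}$ converges uniformly to $\nabla(V-V_{\le n})$. The triangle inequality in $L^2(\mu)$ yields $\int|\nabla(V-V_{\le n})|^2\,\de\mu\le Ca_n\cD$. Hence, by \eqref{e:MZ},
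\begin{equation}\label{e:low}
\|\nabla V_{\le n}\|_2^2\le2\int|\nabla V_{\le n}|^2\,\de\mu\le4\cI+Ca_n\cD.
\end{equation}
The left-hand side equals $\sum_{k=1}^n\kappa_ka_kb_k^2\ge A^{-1}a_n\lambda_n\sum_{k=1}^na_kb_k^2$. Dividing by $a_n\ge\eps_n$ proves \eqref{e:static}.

Suppose next that $K$ is only strictly positive. Since $K\in C^2$,
\[
\sum_{k\ge1}a_k\bigl(\phi_k(x)-\phi_k(y)\bigr)^2=K(x,x)-2K(x,y)+K(y,y)\le C\dist(x,y)^2.
\]
Fatou's lemma gives $\sum_ka_k|\nabla\phi_k|^2\le C$ pointwise. By Cauchy--Schwarz,
\[
\|\nabla(V-V_{\le m})\|_\infty^2\le C\sum_{k>m}a_kb_k^2\le C\cD/\lambda_m.
\]
Given $n$, put $\alpha=\lambda_n^{-1}\min_{1\le k\le n}\kappa_k\le a_n$. Choose $m\ge n$ with $\lambda_m\ge1/\alpha$, and set
\[
\eps_n=\min\Bigl\{\alpha,\ \frac{c_0}{2m}\min_{1\le k\le Lm}a_k\Bigr\}.
\]
If $\cE[\mu]\le\eps_n$, then Lemma~\ref{lem:sampling} applies at the index $m$. As in \eqref{e:low},
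\[
\alpha\lambda_n\sum_{k=1}^na_kb_k^2\le\|\nabla V_{\le m}\|_2^2\le4\cI+C\alpha\cD.
\]
Dividing by $\alpha\ge\eps_n$ completes the proof.
\end{proof}

\section{Slowly relaxing solutions: proof of Theorem~\ref{thm:sobolev} and Theorem~\ref{thm:rapid}}

In this section $K$ is regular and $\eps_n=c_1a_{Ln}/n$.

\subsection{Concentrated clusters}
Assume the hypotheses of Theorem~\ref{thm:sobolev} and put $\gamma\coloneqq d/(2s+d-2)$. Then $n/\kappa_n\asymp n^{1/\gamma}$ and $\eps_n\asymp n^{-\beta/\gamma}$. We first use the upper bound on the energy to limit how fast the flow can stretch distances.

\begin{lemma}\label{lem:lipschitz}
There is $C_2=C_2(M,K)$ such that, if $\Ent(u_0)\le1$ and $T\ge1$, the map $X_T$ is $\exp(C_2T^\gamma)$-Lipschitz.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:rate} gives $\cE(t)\le Ct^{-\beta}$. Hence there are $c,t_0>0$ such that, for $t\ge t_0$, the integer $n=\lfloor ct^\gamma\rfloor$ is positive and $\cE(t)\le\eps_n$. At every time in $[t,2t]$, \eqref{e:bernstein}, \eqref{e:block} and \eqref{e:low} give
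\[
\|\nabla^2V_{\le n}\|_\infty^2\le Cn\lambda_n(\cI+a_n\cD),\qquad\|\nabla^2W_m\|_\infty^2\le Cm\kappa_m\cD.
\]
Since $m\kappa_m$ is comparable to a negative power of $m$, summation over $m=2^jn$ yields
\[
\|\nabla^2V\|_\infty^2\le C(n\lambda_n\cI+n\kappa_n\cD).
\]
By Cauchy--Schwarz, \eqref{e:energy} and \eqref{e:budget},
\[
\Bigl(\int_t^{2t}\|\nabla^2V_r\|_\infty\,\de r\Bigr)^2\le Ct\,(n\lambda_n\eps_n+n\kappa_n)\le Ctn\kappa_n\le Ct^{2\gamma},
\]
where we used $\eps_n\le a_n$ and $t\asymp n/\kappa_n$. Sum over dyadic intervals, and use $\|\nabla^2V_r\|_\infty\le L_K$ on $[0,t_0]$. This gives $\int_0^T\|\nabla^2V_r\|_\infty\,\de r\le C_2T^\gamma$, and Gr\"onwall's inequality for the differential of $X_T$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
The upper bound is contained in Theorem~\ref{thm:rate}. Fix $x_0\in M$. For $h\in(0,1]$ and $T\ge1$, set
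\[
n=\bigl\lceil2C_0(dC_2+1)T^\gamma/h\bigr\rceil,\qquad p=2C_0/n,\qquad r=n^{-1/d}\exp(-C_2T^\gamma),
\]
and let $\rho$ be the uniform probability density on $B(x_0,r)$. If $T$ is large in terms of $h$, then
\begin{equation}\label{e:cost}
p\le h/2,\qquad p\Ent(\rho)\le p\,(C+\log n+dC_2T^\gamma)\le h.
\end{equation}
Consider any density with $u_0\ge p\rho$ and $\Ent(u_0)\le1$. By Lemma~\ref{lem:lipschitz},
\[
\mu_T\bigl(B(X_T(x_0),n^{-1/d})\bigr)\ge\mu_0\bigl(B(x_0,r)\bigr)\ge2C_0/n.
\]
Thus \eqref{e:ball} fails for $\mu_T$. In view of \eqref{e:applies}, this means that
\begin{equation}\label{e:slow}
\cE(T)>\eps_n\ge c\,h^{\beta/\gamma}T^{-\beta}.
\end{equation}
Take $h=1$ and $u_0=1-p+p\rho$. By convexity and \eqref{e:cost}, $\Ent(u_0)\le1$, so \eqref{e:slow} proves the first assertion.

For the second, take $h_j=2^{-j}$ for $j\ge1$. Choose $T_j\ge j$ so large that \eqref{e:cost} holds and $\omega(T_j)h_j^{\beta/\gamma}\ge j$. With the corresponding $p_j$ and $\rho_j$, set
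\[
u_0=1-\sum_jp_j+\sum_jp_j\rho_j.
\]
Then $u_0\ge1/2$ and $\Ent(u_0)\le\sum_jh_j=1$. Hence \eqref{e:slow} holds at every $T_j$, and $\omega(T_j)T_j^\beta\cE(T_j)\ge cj$.
\end{proof}

\subsection{Oscillating data}

\begin{proof}[Proof of Theorem~\ref{thm:rapid}]
Fix $m\ge1$. Suppose that a continuous $f$, a smooth $g$ and numbers $\eta,\theta>0$ have the following properties.
\begin{itemize}
\item[(a)] $\|f\|_2\le1$, $\|g\|_2\le1$, $\eta\|f\|_\infty\le1/2$ and $\int fg\,\de x=\theta$.
\item[(b)] $f$ has mean zero and contains only modes with $a_k\le Aa_m$. The nonconstant modes of $g$ satisfy $a_k\ge a_m/A$.
\item[(c)] The solution with $u_0=1+\eta f$ satisfies $\int|\nabla g|^2\,\de\mu_t\le2\lambda_m$ for all $t$.
\end{itemize}
Then $\Ent(u_0)\le\|u_0-1\|_2^2\le\eta^2$ and $\cE(0)\le A\eta^2a_m/2$. By \eqref{e:flow} and \eqref{e:energy},
\[
\Bigl|\int g\,\de(\mu_t-\mu_0)\Bigr|\le\int_0^t\sqrt{2\lambda_m\cI[\mu_r]}\,\de r\le\sqrt{2\lambda_mt\,\cE(0)}\le\eta\sqrt{A\kappa_mt}.
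\]
At $t_m\coloneqq\theta^2/(4A\kappa_m)$, it follows that $\int g\,\de(\mu_{t_m}-\sigma)\ge\eta\theta/2$. By (b) and Cauchy--Schwarz, the square of this integral is at most $2A\,\cE(t_m)/a_m$. Therefore
\begin{equation}\label{e:oscillating}
\cE(t_m)\ge\frac{\eta^2\theta^2a_m}{8A}=\frac{\theta^4}{32A^2}\cdot\frac{\eta^2}{t_m\lambda_m}.
\end{equation}

On any manifold, take $f=g=\phi_m$ and $\theta=1$, with $\eta$ so small that $\eta\|f\|_\infty\le1/2$ and $\cE(0)\le\eps_m$. Then (c) follows from \eqref{e:applies} and \eqref{e:MZ}. On a flat torus, $|\phi_m|\le\sqrt2$ and $|\nabla\phi_m|^2\le2\lambda_m$, so we may take $\eta=1/3$.

On the sphere, let $\ell$ be the degree of $\phi_m$ and let $\vartheta$ be the polar angle. Take $\eta=1/2$ and
\[
f=\cos\bigl((\ell+d-1)\vartheta-(d-1)\pi/2\bigr),\qquad g=\cos(\ell\vartheta).
\]
The function $g$ is a polynomial of degree $\ell$ in $\cos\vartheta$, and $|\nabla g|^2\le\lambda_m$. Moreover,
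\[
f\sin^{d-1}\vartheta=2^{1-d}\operatorname{Re}\bigl[e^{i\ell\vartheta}(1-e^{2i\vartheta})^{d-1}\bigr]=2^{1-d}\sum_{j=0}^{d-1}(-1)^j\binom{d-1}j\cos\bigl((\ell+2j)\vartheta\bigr).
\]
Hence $f$ is orthogonal in $L^2(\sigma)$ to polynomials in $\cos\vartheta$ of degree less than $\ell$. Being zonal, it is orthogonal to all spherical harmonics of those degrees. Thus (a)--(c) hold with $\theta=2^{-d}\pi/\int_0^\pi\sin^{d-1}\vartheta\,\de\vartheta$.

In all three cases $\theta$ is independent of $m$, and so far only regularity of $K$ has been used. It remains to show that $\lambda_m\le C\Lambda(t_m)$ for large $m$. With $n=\lfloor m/R\rfloor$, rapid decay gives $\kappa_m\le A\kappa_{Rn}\le A\kappa_n/n$, so $t_m\ge cn/\kappa_n$. By \eqref{e:monotone}, $N(n/\kappa_n)\ge n/\sqrt A$. The claim now follows from \eqref{e:doubling}.
\end{proof}

For $(-\Delta)^{-s}$ on a torus or sphere, \eqref{e:oscillating} gives $\cE(t_m)\ge ct_m^{-s/(s-1)}$. This is the bound for bounded data mentioned in the introduction.

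\section{Singular initial measures: proof of Theorem~\ref{thm:singular}}

For $\theta>0$, define the Borel set
\[
Z_\theta\coloneqq\Bigl\{x\in M:\ \limsup_{T\to\infty}T^{-1}\log J_T(x)>\theta\Bigr\}.
\]
Since $\log J_T$ is uniformly Lipschitz in $T$, the limit superior may be taken along the multiples of any fixed time step. The main step is the following proposition.

\begin{proposition}[Dimension of the expanding set]\label{prop:dimension}
Let $K\in C^\infty(M\times M)$ and $\theta,S>0$. The set
\[
Z\coloneqq\Bigl\{x\in Z_\theta:\ \int_0^\infty|\dot X_t(x)|^2\,\de t\le S\Bigr\}
\]
has Hausdorff dimension at most $d-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Suppose that $\theta\coloneqq\lambda_1\lim_{t\to\infty}\cE(t)>0$. By \eqref{e:spectral}, $\cD[\mu_t]\ge2\theta$ for all $t$. The functions $T^{-1}\log J_T$ are uniformly bounded, so \eqref{e:jacobian} and Fatou's lemma give
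\[
\int\limsup_{T\to\infty}T^{-1}\log J_T\,\de\mu_0\ge2\theta.
\]
In particular, $\mu_0(Z_\theta)>0$. We derive a contradiction in each case.

\emph{Case (1).} By \eqref{e:energy}, $\int\int_0^\infty|\dot X_t|^2\,\de t\,\de\mu_0\le\cE(0)$. Hence the set $Z$ of Proposition~\ref{prop:dimension} has positive $\mu_0$-measure for some $S$, contrary to the hypothesis.

\emph{Case (2).} The functions $\Delta V_t$ are equicontinuous. Choose $\delta\in(0,1)$ so that they oscillate by at most $\theta/2$ on balls of radius $\delta$. For an integer $T\ge1$, put $r_T=\delta e^{-L_KT}$ and $Y_T=\{\log J_T\ge\theta T\}$. Trajectories that start within distance $r_T$ remain within distance $\delta$ up to time $T$. Thus $J_T\ge e^{\theta T/2}$ on $B(x,r_T)$ whenever $x\in Y_T$. Since $\int J_T\,\de x=1$, a maximal $2r_T$-separated subset of $Y_T$ has at most $Cr_T^{-d}e^{-\theta T/2}$ points. The balls of radius $2r_T$ around these points cover $Y_T$. Every point of $Z_\theta$ lies in infinitely many $Y_T$, and $\sum_Tr_T^{\alpha-d}e^{-\theta T/2}<\infty$ for some $\alpha\in(0,d)$. Therefore $\dim_HZ_\theta<d$, contrary to the hypothesis.

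\emph{Case (3).} We use a discrete entropy on $M=\bR/\mathbb Z$. Since $\mu_0$ has no atom, we can cut $M$ into $k$ arcs of mass $1/k$. Let $\ell_i(t)>0$ be the lengths of their images under $X_t$, so that $\sum_i\ell_i=1$. By the mean value theorem, $(\log\ell_i)'=-V_t''(z_i)$ for some $z_i$ in the $i$-th image. Let $\omega$ be a common concave modulus of continuity of the functions $V_t''$. Each image has $\mu_t$-mass $1/k$, so
\[
\frac{\de}{\de t}\,\frac1k\sum_{i=1}^k\log\ell_i\ge\cD[\mu_t]-\frac1k\sum_{i=1}^k\omega(\ell_i)\ge2\theta-\omega(1/k).
\]
For large $k$ the right-hand side is positive. This is incompatible with $\sum_i\log\ell_i(t)\le0$ for all $t$.

Finally, if $K$ is strictly positive, then $\cE(t)\to0$ forces $\int\phi_k\,\de\mu_t\to0$ for every $k\ge1$. Thus $\mu_t\rightharpoonup\sigma$, which on the compact space $M$ is convergence in $\mathrm W_2$.
\end{proof}

To prove Proposition~\ref{prop:dimension}, we need two covering estimates. Let $\sQ=[0,1]^d$, and write $[G]_r\coloneqq\max_{1\le j\le r}\sup\|D^jG\|$ for a $C^r$ map $G$. From now on $C_r$ denotes constants depending only on $r$ and $d$. Both parts of the next lemma go back to Yomdin \cite{Y87,Y83}; see also \cite{Gromov}. We derive these forms in Appendix~\ref{s:algebraic}.

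\begin{lemma}\label{lem:yomdin}
Let $r\ge2$ and let $G\colon\sQ\to\bR^d$ be $C^r$.
\begin{enumerate}
\item If $[G]_r\le\Gamma$ with $\Gamma\ge1$, then $\{|G|\le1\}$ is covered by the images of at most $C_r\Gamma^{d/r}$ maps $\psi\colon\sQ\to\sQ$ with $[\psi]_r\le1$ and $[G\circ\psi]_r\le1$.
\item If $[G]_r\le1$ and $0<\rho\le1$, then $G(\{|\det DG|\le\rho\})$ is covered by $C_r\rho^{-(d-1)-d/(r-1)}$ balls of radius $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
Fix $r\ge2$ and $\tau\ge1$. The potentials $V_t$ are bounded in every $C^j$, uniformly in $t$. Hence the maps $\Phi_i=X_{i\tau}\circ X_{(i-1)\tau}^{-1}$ are $e^{L_K\tau}$-Lipschitz and bounded in $C^r$, uniformly in $i$. Let $\delta>0$ be small in terms of $M,K,r,\tau$, and let $\mathcal N\subset M$ be a finite $\delta$-dense set.

\emph{Step 1: counting itineraries.} To $x\in Z$ we assign points $p_0,\dots,p_k\in\mathcal N$ with $\dist(X_{i\tau}(x),p_i)\le2\delta$. Choose $p_0$ within $\delta$ of $x$. Keep $p_i=p_{i-1}$ if this point is within $2\delta$ of $X_{i\tau}(x)$, and otherwise choose $p_i$ within $\delta$ of $X_{i\tau}(x)$. The trajectory travels at least $\delta$ between consecutive choices, and its length on $[0,k\tau]$ is at most $\sqrt{Sk\tau}$. The number of itineraries is therefore at most
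\[
\bigl((k+1)\,\#\mathcal N\bigr)^{1+\sqrt{Sk\tau}/\delta}=e^{o(k)}\qquad\text{as }k\to\infty.
\]

\emph{Step 2: reparametrization.} Fix an itinerary that occurs. Identify the tangent spaces isometrically with $\bR^d$, and set
\[
\Theta_i(z)=\exp_{p_i}(2\delta z),\qquad F_i=\Theta_i^{-1}\circ\Phi_i\circ\Theta_{i-1},\qquad G_i=F_i\circ\dots\circ F_1,\qquad G_0=\mathrm{id}.
\]
The map $\Phi_i\circ\Theta_{i-1}$ sends $\{|z|\le2+\sqrt d\}$ into $B(p_i,Ce^{L_K\tau}\delta)$, so $F_i$ is defined on that ball for small $\delta$. Its first derivative is at most $2e^{L_K\tau}$, and its derivatives of order $j\in[2,r]$ are $O(\delta^{j-1})$. We may thus assume that $[F_i]_r\le2e^{L_K\tau}$.

Let $U$ be the set of $z$ with $|z|\le1$ such that $\Theta_0(z)\in Z$ has the given itinerary. Then $|G_i|\le1$ on $U$. We claim that, for $0\le i\le k$, the set $U$ is covered by the images of at most $2^d(C_re^{L_K\tau d/r})^i$ maps $\psi\colon\sQ\to\bR^d$ such that $G_i\circ\psi$ is defined and
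\[
\psi(\sQ)\cap U\ne\emptyset,\qquad[\psi]_r\le1,\qquad[G_i\circ\psi]_r\le1.
\]
For $i=0$, use translates of $\sQ$. Given $\psi$ at level $i<k$, we have $|G_i\circ\psi|\le1+\sqrt d$. Hence $G=F_{i+1}\circ G_i\circ\psi$ is defined, and $[G]_r\le C_re^{L_K\tau}$ by the chain rule. Lemma~\ref{lem:yomdin}(1) provides $C_re^{L_K\tau d/r}$ maps $\psi'$ whose images cover $\psi^{-1}(U)$, with $[G\circ\psi']_r\le1$ and $[\psi\circ\psi']_r\le C_r$. Cutting $\sQ$ into $C_r$ subcubes and rescaling reduces the last bound to $1$. Discarding the maps whose images miss $U$ proves the claim.

\emph{Step 3: near-critical values.} Let $Z^{(k)}=\{x\in Z:\log J_{k\tau}(x)\ge\theta k\tau\}$. Write $x\in Z^{(k)}$ as $\Theta_0(\psi(y))$ with $\psi(y)\in U$, where $\psi$ is a map of level $k$ for the itinerary of $x$. Since $G_k=\Theta_k^{-1}\circ X_{k\tau}\circ\Theta_0$ and $\delta$ is small, $|\det DG_k(\psi(y))|\ge J_{k\tau}(x)/2$. On the other hand, $|\det D(G_k\circ\psi)|\le1$. Therefore
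\[
|\det D\psi(y)|\le\rho_k\coloneqq2e^{-\theta k\tau}.
\]
Apply Lemma~\ref{lem:yomdin}(2) to each $\psi$. For large $k$, the set $Z^{(k)}$ is covered by
\[
e^{o(k)}\bigl(C_re^{L_K\tau d/r}\bigr)^k\rho_k^{-(d-1)-d/(r-1)}
\]
sets of diameter at most $2\rho_k$. Every point of $Z$ lies in infinitely many $Z^{(k)}$, so
\[
\dim_HZ\le d-1+\frac d{r-1}+\frac{L_Kd}{\theta r}+\frac{\log C_r}{\theta\tau}.
\]
Let first $\tau\to\infty$ and then $r\to\infty$.
\end{proof}

\appendix

\section{Auxiliary estimates in harmonic analysis: proof of Lemma~\ref{lem:sampling}}\label{s:sampling}

Constants in this appendix depend only on $M$ and on fixed cutoffs. We use the localization of smooth spectral multipliers; see \cite[Section~3]{CKP} and \cite[Section~6.2]{FM}. If $\zeta\in C_c^\infty([0,\infty))$ is constant near $0$ and $0<h\le1$, then
\begin{equation}\label{e:localization}
\Bigl|\sum_{k\ge0}\zeta(h^2\lambda_k)\phi_k(x)\phi_k(y)\Bigr|\le C_\zeta h^{-d}\bigl(1+\dist(x,y)/h\bigr)^{-d-1}.
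\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Put $Q(h)=\sup_xh^{-d}\mu(B(x,h))$. For $h\le\min\{r,1\}$, a ball of radius $r$ is covered by $C(r/h)^d$ balls of radius $h$. This and \eqref{e:localization} give
\begin{equation}\label{e:Q}
cQ(r)\le Q(h)\le(r/h)^dQ(r),\qquad\|\zeta(-h^2\Delta)\mu\|_\infty\le C_\zeta Q(h).
\end{equation}
Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set $v_h=\chi(-h^2\Delta)\mu$, $\zeta(\lambda)=\lambda^{-d}(\chi(\lambda/4)-\chi(\lambda))$ and $h_j=2^{-j}h$. Then
\[
1=\chi(h^2\lambda)+\sum_{j\ge0}h_j^{2d}\lambda^d\zeta(h_j^2\lambda).
\]
Applying this identity to a smooth function $F$ and using \eqref{e:Q}, we obtain
\begin{equation}\label{e:quadrature}
\Bigl|\int F\,\de\mu-\int Fv_h\,\de x\Bigr|\le C\|\Delta^dF\|_1\sum_{j\ge0}h_j^{2d}Q(h_j)\le Ch^{2d}Q(h)\|\Delta^dF\|_1.
\end{equation}

We first show that $\|v_h\|_\infty\le2$ implies $Q(h)\le C_1$, with $C_1$ independent of $h$. Let $r_0\le1$ be at most a third of the injectivity radius. For $h\le r\le r_0$, take a bump function $F\ge0$ equal to $1$ on $B(x,r)$, with $\|F\|_1\le Cr^d$ and $\|\Delta^dF\|_1\le Cr^{-d}$. By \eqref{e:quadrature} and \eqref{e:Q},
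\[
Q(r)\le C+C(h/r)^dQ(r).
\]
If $r=R_0h$ with $R_0$ a large constant, the last term can be absorbed, and $Q(h)\le R_0^dQ(r)\le C_1$. If $R_0h>r_0$, the trivial bound $Q(h)\le h^{-d}$ suffices.

Now take $h=\theta n^{-1/d}$, where $\theta\in(0,1]$ is fixed below. By Weyl's law, we can choose $L=L(\theta)$ with $h^2\lambda_{Ln}\ge1$ for all $n$. Then $v_h-1\in\Pi_{Ln}$. The hypothesis and \eqref{e:bernstein} give $\|v_h-1\|_\infty\le C\sqrt{Lc_0}\le1/4$ if $c_0=c_0(L)$ is small. Thus $Q(h)\le C_1$, and \eqref{e:ball} follows from \eqref{e:Q}.

For $g\in\Pi_m$ and $F=|\nabla g|^2$, the Leibniz rule and \eqref{e:bernstein} give
\[
\|\Delta^dF\|_1\le C\lambda_m^d\|\nabla g\|_2^2\le Cm^2\|F\|_1.
\]
When $m=n$, \eqref{e:quadrature} yields
\[
\Bigl|\int F\,\de\mu-\|F\|_1\Bigr|\le\bigl(\tfrac14+CC_1\theta^{2d}\bigr)\|F\|_1.
\]
Neither $C$ nor $C_1$ depends on $\theta$, so a small $\theta$ gives \eqref{e:MZ}. When $m\ge n$, apply \eqref{e:quadrature} and \eqref{e:Q} at the scale $h'=\theta m^{-1/d}$. This gives
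\[
\int F\,\de\mu\le CQ(h')\|F\|_1\le CC_1\frac mn\|F\|_1,
\]
which is \eqref{e:carleson}.
\end{proof}

\section{Auxiliary estimates in semialgebraic geometry: proof of Lemma~\ref{lem:yomdin}}\label{s:algebraic}

We use the Yomdin--Gromov algebraic lemma \cite[Section~3.3]{Gromov}; complete proofs are in \cite{Burguet,BN}. Let $Y\subset[0,1]^n$ be a semialgebraic set of dimension at most $k$, defined by polynomials whose degrees sum to at most $q$. The lemma states that, for each $r\ge1$, the set $Y$ is covered by the images of at most $C(n,q,r)$ maps $\varphi\colon(0,1)^k\to Y$ with $[\varphi]_r\le1$. If $Y$ is compact, applying it with $r+1$ gives maps that extend in $C^r$ to $[0,1]^k$.

\begin{proof}[Proof of Lemma~\ref{lem:yomdin}]
(1) Cut $\sQ$ into $\lceil\Gamma^{1/r}\rceil^d$ equal cubes and rescale each of them to $\sQ$. It is then enough to find $C_r$ maps under the sole assumption $\|D^rG\|\le1$. Let $P$ be the Taylor polynomial of $G$ of degree $r-1$ at the center of $\sQ$, so that $\sup|G-P|+[G-P]_r\le C_r$. The set
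\[
\{(y,P(y)):\ y\in\sQ,\ |P(y)|\le1+C_r\}
\]
is compact and lies in a box of size $C_r$. The algebraic lemma covers it by $C_r$ maps $(\psi,P\circ\psi)$ with $[\psi]_r+[P\circ\psi]_r\le C_r$. The images of the maps $\psi$ cover $\{|G|\le1\}$, and
\[
[G\circ\psi]_r\le[P\circ\psi]_r+[(G-P)\circ\psi]_r\le C_r.
\]
One more subdivision into $C_r$ cubes reduces these bounds to $1$.

(2) Cut $\sQ$ into at most $2^d\rho^{-d/(r-1)}$ cubes $\sQ'$ of side at most $\rho^{1/(r-1)}$. On each of them, the Taylor polynomial $P$ of degree $r-1$ satisfies $|G-P|+\|DG-DP\|\le C_r\rho$. Hence $G(\sQ'\cap\{|\det DG|\le\rho\})$ lies within distance $C_r\rho$ of the compact set
\[
Y=P\bigl(\sQ'\cap\{|\det DP|\le C_r\rho\}\bigr).
\]
This set has diameter at most $C_r$ and, by the area formula, volume at most $C_r\rho$. By the Tarski--Seidenberg theorem, $\partial Y$ is semialgebraic with complexity bounded in terms of $r$ and $d$. It has empty interior, so its dimension is at most $d-1$. The algebraic lemma with one derivative shows that $\partial Y$ meets at most $C_r\rho^{1-d}$ cubes of a grid of mesh $\rho$. Every other grid cube that meets $Y$ is contained in $Y$, and the volume bound allows at most $C_r\rho^{1-d}$ of these. Thus the $C_r\rho$-neighborhood of $Y$ is covered by $C_r\rho^{1-d}$ balls of radius $\rho$. Summing over the cubes $\sQ'$ finishes the proof.
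\end{proof}

\end{document}
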